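\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{algorithm, algorithmic, enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\exend}{\unskip\null\hfill\ensuremath{\diamond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
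\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Natural Partial Matchings Induced by\\ Zigzags of Persistence Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas showed that a map between finite persistence modules induces an additive partial matching between their persistence diagrams.
We extend this matching to zigzags of persistence maps of any length and orientation, including spans and cospans, for pointwise finite-dimensional modules over any totally ordered set.
We then prove that it is the only natural choice: it is characterized by functoriality on multiplicity spaces, locality, and a weak nondegeneracy condition.
The characterization is new even for one map of finite modules, where it shows that the Bauer--Lesnick matching has no natural additive version.
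The matching determines the image of each map in the zigzag, and it satisfies a rank version of the induced matching theorem.
For $m$ maps between modules with at most $N$ bars, it can be computed with $O(mN^\omega)$ field operations, where $\omega$ is an exponent of matrix multiplication.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A persistence module is a family of finite-dimensional vector spaces indexed by a totally ordered set $T$, together with compatible linear maps.
It is classified by a multiset of intervals, its persistence diagram, whose elements are called bars \cite{CB,BCB}.
A map $f\colon V\to U$ of persistence modules has no comparable classification.
One therefore tries to summarize $f$ by a partial matching between the bars of $V$ and those of $U$.
\smallskip

The first such matching, $\chi_f$, is due to Bauer and Lesnick \cite{BL15,BL20}.
Their induced matching theorem says that $\chi_f$ moves the bars little when $\ker f$ and $\coker f$ are small.
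However, $\chi_f$ does not respect direct sums.
For finite $T$, Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas \cite{GST} constructed a matching $\cP_f$ that is additive, determines the image module $fV$, and can be computed in cubic time.
They proposed extending it to continuous modules and to spans $V\leftarrow W\to U$.
They also asked whether a similar construction gives an additive version of $\chi_f$.
\smallskip

A span cannot be handled by composing the matchings of its two maps.

\begin{example}\label{exa:span}
Let $T=\{1,2,3\}$ and consider the spans
\[
k_{[1,2]}\xleftarrow{\ (1\ 0)\ }k_{[2,3]}^2\xrightarrow{\ (1\ 0)\ }k_{[1,3]}
\qquad\text{and}\qquad
k_{[1,2]}\xleftarrow{\ (1\ 0)\ }k_{[2,3]}^2\xrightarrow{\ (0\ 1)\ }k_{[1,3]} .
\]
Their left maps are equal and their right maps are isomorphic.
Still, the bars $[1,2]$ and $[1,3]$ lie in the same indecomposable summand of the first span and in different summands of the second. \exend
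\end{example}

In this article we consider arbitrary \emph{zigzags}
\[
X\colon\quad V^0\longleftrightarrow V^1\longleftrightarrow\cdots\longleftrightarrow V^m,
\]
where each arrow is a persistence map pointing either way.
A \emph{matching} of $X$ distributes the bars of all the $V^l$ into \emph{threads}, which are sequences of bars in consecutive positions.
For $m=1$ this is a partial matching in the usual sense.
We ask three things of a rule that assigns a matching to every zigzag (see Definition~\ref{def:axioms}).
It is \emph{natural} if the multiplicity of each thread is the dimension of a functorial subquotient of the multiplicity spaces of its bars.
It is \emph{local} if the partial matching across an arrow depends only on the map $f$ on that arrow.
It is \emph{nondegenerate} if, whenever $f_t$ is injective (surjective), every bar of the domain (codomain) of $f$ that contains $t$ is matched.

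\begin{theorem}\label{the:main}
Fix a field, a totally ordered set $T$, and the length and orientation of a zigzag.
There is exactly one natural, local and nondegenerate rule $X\mapsto\cP_X$.
Moreover:
\begin{itemize}
\item it is additive, it commutes with duality and with restriction to shorter zigzags, and for one map of finite modules it is the matching of \cite{GST};
\item it determines the image of each map, and the amount by which it moves the bars across that map is bounded by the rank functions of the kernel and cokernel;
\item if each module has at most $N$ bars, it can be computed from the matrices of the maps with $O(mN^\omega)$ field operations.
\end{itemize}
\end{theorem}

Here $\omega>2$ is any number such that $N\times N$ matrices can be multiplied with $O(N^\omega)$ operations.
Theorem~\ref{the:main} provides both extensions proposed in \cite{GST}.
It also answers the question about $\chi_f$ in the negative among natural rules (Corollary~\ref{cor:chi}).
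We show in addition that the construction extends to cyclic diagrams and to maps of q-tame modules, and that it has no coherent extension to diagrams that branch.
\smallskip

The closest earlier work is \cite{GST}, from which we take the two orders on intervals and their filtrations.
The block functions of \cite{GST23} are additive and allow continuous index sets, but they need not be partial matchings.
Under restrictions on nested bars, a persistence map splits into maps between interval modules, and this gives a matching \cite{JNT,UG}.
For cospans, cycle registration \cite{RB,GMS} pairs bars by comparing the endpoints of two image modules, so it does not distinguish the duals of the spans in Example~\ref{exa:span}.
A stable functorial invariant of a persistence map, with values in three-parameter modules, was recently introduced in \cite{DSTG}.
\smallskip

When all arrows point the same way, $X$ is a two-parameter module and $\cP_X$ replaces it by a direct sum of interval modules.
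Generalized persistence diagrams \cite{KM} and interval approximations \cite{AENY} do so with signed multiplicities, whereas ours are nonnegative.
Graphcodes \cite{KR} and the candidate decompositions of \cite{LCB} also connect the bars of consecutive slices, but they depend on a choice of bases or of matchings.
\smallskip

Our construction applies the method of functorial filtrations and linear relations \cite{GP,Ringel}, used for persistence modules in \cite{CB}, to multiplicity spaces.
The way we carry flags along a zigzag follows the filtrations of Carlsson and de Silva \cite{CdS}.
The algorithm relies on fast Bruhat decomposition \cite{Mal,DPS}.
The bounds on kernels and cokernels are modeled on \cite{BL15,BL20} and on the Wasserstein estimates of \cite{ST,BSS,AGRS}.
The contribution there is that one canonical additive matching satisfies them.
\smallskip

Section~\ref{sec:background} contains the background.
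Section~\ref{sec:induced} defines $\cP_X$ and gives the algorithm.
Naturality, additivity and duality are proved in Section~\ref{sec:properties}, and the statements on images, kernels and cokernels in Section~\ref{sec:image}.
Section~\ref{sec:uniqueness} proves uniqueness and completes the proof of Theorem~\ref{the:main}.

\section{Background}\label{sec:background}

Throughout, $k$ is a field and $T$ is a nonempty totally ordered set.

\subsection{Persistence modules}

A \emph{persistence module} $V$ is a functor from $T$ to finite-dimensional $k$-vector spaces, with structure maps $\rho_{st}\colon V_s\to V_t$ for $s\le t$.
We write $\rk_V(s,t)=\rank\rho_{st}$.
A \emph{persistence map} is a natural transformation.
\smallskip

A \emph{cut} is a downward closed subset of $T$.
Cuts are totally ordered by inclusion, and $\infty$ denotes the cut $T$.
Every \emph{interval}, that is, every nonempty convex subset of $T$, has the form $\iv ab\coloneqq b\setminus a$ for unique cuts $a<b$, called its \emph{birth} and \emph{death}.
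Unless stated otherwise,
\[
I=\iv ab\qquad\text{and}\qquad J=\iv cd .
\]
The \emph{interval module} $k_I$ is $k$ on $I$ and zero elsewhere, with identity maps inside $I$.
We put $k_\emptyset=0$.
We write $J\preceq I$ if $c\le a<d\le b$.
In that case the maps $k_I\to k_J$ are the scalar multiples of the \emph{canonical map}, which is the identity on $I\cap J$.
Otherwise every map $k_I\to k_J$ is zero.

\begin{theorem}[\cite{CB,BCB}]\label{the:decomposition}
Every persistence module $V$ is a direct sum of interval modules.
The number $m_I^V$ of summands isomorphic to $k_I$ depends only on $V$.
\end{theorem}

A module may have infinitely many bars, but only finitely many of them contain a given $t$.
It follows that $\rk_V$ determines $V$ up to isomorphism.
Indeed, the number of bars containing an interval $L$ is the minimum of $\rk_V(s,t)$ over $s\le t$ in $L$.
If two modules had different multiplicities at some interval, there would be a maximal such interval $L$, and these numbers would differ at $L$.

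\subsection{Persistence bases and multiplicity spaces}

A \emph{persistence basis} of $V$ is a decomposition as in Theorem~\ref{the:decomposition}, and its summands are called \emph{generators}.
Given bases of $V$ and $U$, a map $f\colon V\to U$ is the same thing as a matrix $F$ whose entry in a column with bar $I$ and a row with bar $J$ vanishes unless $J\preceq I$.
The matrix of $f_t$ consists of the rows and columns whose bars contain $t$.
\smallskip

As in \cite{GST}, we use two total orders on intervals.
The order $\le_\bullet$ compares births and breaks ties by deaths.
The order $\le^\bullet$ compares deaths and breaks ties by births.
If $J\preceq I$, then $J\le_\bullet I$ and $J\le^\bullet I$.
\smallskip

For $t\in I$, let $\tV^+_{It}$ and $\tV^-_{It}$ be the subspaces of $V_t$ spanned by the generators with bar $\le_\bullet I$ and $<_\bullet I$, respectively.
Define $\hV^\pm_{It}$ in the same way using $\le^\bullet$.
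Every persistence map preserves these subspaces, so they do not depend on the basis.
The quotients $\tV^+_{It}/\tV^-_{It}$ and $\hV^+_{It}/\hV^-_{It}$ both have a basis given by the generators with bar $I$.
On both, a map acts by the block of its matrix whose rows and columns have bar $I$.
Hence all these quotients, for $t\in I$, are naturally identified.
We call the result the \emph{multiplicity space} $E_I(V)$.
It is an additive functor of $V$, and its dimension is $m_I^V$.
\smallskip

We write $[x]\in E_I(V)$ for the class of a vector $x$ in either quotient, and also for the image of $1\in E_I(k_I)$ under a map $x\colon k_I\to V$.
For a subspace $S\subseteq V_t$, we denote by $[S]_I$ and $[S]^I$ the images in $E_I(V)$ of $S\cap\tV^+_{It}$ and $S\cap\hV^+_{It}$.
Structure maps preserve classes, so
\begin{equation}\label{eq:monotone}
[S]_I\subseteq[\rho_{st}S]_I\quad\text{and}\quad[S]^I\subseteq[\rho_{st}S]^I
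\qquad\text{for $S\subseteq V_s$ and $s\le t$ in $I$.}
\end{equation}

\subsection{Zigzags and matchings}

A \emph{shape} is an orientation of the path with vertices $0,\dots,m$, which we call \emph{positions}.
A \emph{zigzag} $X$ of this shape has a persistence module $V^l$ at each position and a persistence map on each arrow.
A morphism of zigzags is a family of persistence maps, one at each position, commuting with the arrows.
\smallskip

A \emph{thread} is a sequence $\tau=(I_0,\dots,I_m)$ such that $I_l$ is an interval for $l$ in some nonempty range $p\le l\le q$, the \emph{support} of $\tau$, and $I_l=\emptyset$ otherwise.
It is \emph{admissible} if $I_j\preceq I_i$ for every arrow $i\to j$ inside the support.
In that case the modules $k_{I_l}$ and the canonical maps form a zigzag $k_\tau$.
\smallskip

A \emph{matching} of $X$ is a multiset of threads in which exactly $m_I^{V^l}$ threads have $I_l=I$, for every position $l$ and interval $I$.
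We regard it as a function from threads to $\mathbb Z_{\ge0}$.
A matching is restricted to a range of positions by truncating its threads and discarding the empty ones.
For one map $f\colon V\to U$, the threads $(I,J)$ are the matched pairs, and the threads $(I,\emptyset)$ and $(\emptyset,J)$ are the unmatched bars.

\begin{definition}\label{def:axioms}
Fix $T$ and a shape.
A \emph{rule} assigns a matching $\cQ_X$ to each zigzag $X$.
\begin{itemize}
\item It is \emph{natural} if for each thread $\tau$ there is a functor $Z_\tau$ from zigzags to vector spaces such that $\cQ_X(\tau)=\dim Z_\tau(X)$ and, for each $l$ in the support of $\tau$, we have $Z_\tau\cong A_l/B_l$ for some subfunctors $B_l\subseteq A_l$ of $X\mapsto E_{I_l}(V^l)$.
\item It is \emph{local} if, for each arrow, the restriction of $\cQ_X$ to that arrow depends only on the map $f\colon V\to U$ that it carries.
\item It is \emph{nondegenerate} if each such restriction matches all bars of $V$ containing $t$ whenever $f_t$ is injective, and all bars of $U$ containing $t$ whenever $f_t$ is surjective.
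\end{itemize}
\end{definition}

Locality is automatic for $m=1$.
A subfunctor of an additive functor is additive, since it is preserved by the inclusions and projections of a direct sum.
Thus a natural rule is invariant under isomorphism and \emph{additive}: $\cQ_{X\oplus Y}=\cQ_X+\cQ_Y$.

\subsection{Lemmas about vector spaces}

The spaces in this subsection are finite-dimensional.
A \emph{linear relation} is a subspace $R\subseteq E\oplus E'$.
Its converse is denoted by $R^{-1}$, and for $S\subseteq E$ we put $R(S)=\{w\mid (v,w)\in R\text{ for some }v\in S\}$.
Define
\[
\dom R=R^{-1}(E'),\qquad\ker R=R^{-1}(0),\qquad\im R=R(E),\qquad\ind R=R(0).
\]
The relation induces an isomorphism $\dom R/\ker R\cong\im R/\ind R$, and $R$ consists of the pairs in $\dom R\oplus\im R$ whose classes correspond.
The dimension of these quotients is $\rank R$.
\smallskip

A \emph{flag} on $E$ is a family of subspaces $E^-_\lambda\subseteq E^+_\lambda$, indexed by a totally ordered set, such that $E^+_\lambda\subseteq E^-_\mu$ for $\lambda<\mu$ and $\sum_\lambda\dim E^+_\lambda/E^-_\lambda=\dim E$.
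A \emph{complete flag} is a chain $\Phi_0\subset\Phi_1\subset\dots\subset E$ with $\dim\Phi_n=n$.
An ordered basis \emph{spans} $\Phi$ if its first $n$ vectors span $\Phi_n$ for all $n$.

\begin{lemma}\label{lem:telescope}
Let $(E^\pm_\lambda)$ be a flag.
Lifting bases of the quotients $E^+_\lambda/E^-_\lambda$ gives a basis of $E$, in which $E^+_\lambda$ and $E^-_\lambda$ are spanned by the vectors of index $\le\lambda$ and $<\lambda$.
If $\theta$ is an inclusion-preserving map from subspaces of $E$ to subspaces of $E'$, then
\[
\sum_\lambda\dim\theta(E^+_\lambda)/\theta(E^-_\lambda)=\dim\theta(E)-\dim\theta(0).
\]
\end{lemma}
\begin{proof}
The lifts are independent and there are $\dim E$ of them.
Those of index $<\lambda$ lie in $E^-_\lambda$ and the others are independent modulo $E^-_\lambda$.
The same argument applies to $E^+_\lambda$.
Hence the pairs with $E^-_\lambda\ne E^+_\lambda$ form a finite chain without gaps from $0$ to $E$, and the sum telescopes.
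\end{proof}

Given also a complete flag $\Phi$, the images of the spaces $\Phi_n\cap E^+_\lambda$ form, after removing repetitions, a complete flag on $E^+_\lambda/E^-_\lambda$.
We call it the \emph{induced} flag.

\begin{lemma}\label{lem:twoflags}
Ordered bases spanning the induced flags can be lifted to an ordered basis spanning $\Phi$.
The place of each lift in this basis depends only on the flags, on $\lambda$, and on the place of the lifted vector in the basis of $E^+_\lambda/E^-_\lambda$.
\end{lemma}
\begin{proof}
Lift each vector to $\Phi_n\cap E^+_\lambda$ with $n$ minimal, and give it the place $n$.
The number of lifts with place at most $n$ is $\sum_\lambda\dim(\Phi_n\cap E^+_\lambda)/(\Phi_n\cap E^-_\lambda)$, which equals $n$ by Lemma~\ref{lem:telescope}.
These lifts are independent, so they form a basis of $\Phi_n$.
\end{proof}

\section{The induced matching}\label{sec:induced}

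Example~\ref{exa:span} shows that we must record which copies of $I$ are matched with which copies of $J$.
We do so with a linear relation between multiplicity spaces.

\subsection{The relations induced by a persistence map}

Fix a map $f\colon V\to U$ with matrix $F$.

\begin{definition}\label{def:relation}
For intervals $I,J$ and $t\in I\cap J$, let
\[
R_{IJ}=R_{IJ}(f)\coloneqq\big\{([x],[fx])\ \big|\ x\in\tV^+_{It},\ fx\in\hU^+_{Jt}\big\}\subseteq E_I(V)\oplus E_J(U).
\]
\end{definition}

This relation is preserved by morphisms between persistence maps.
Directly from the definition,
\begin{equation}\label{eq:four}
\begin{aligned}
\dom R_{IJ}&=[f_t^{-1}\hU^+_{Jt}]_I, &\qquad \im R_{IJ}&=[f\tV^+_{It}]^J,\\
\ker R_{IJ}&=[f_t^{-1}\hU^-_{Jt}]_I, & \ind R_{IJ}&=[f\tV^-_{It}]^J.
\end{aligned}
\end{equation}
The \emph{corner} of $F$ at $(I,J)$ is the following submatrix, whose rows and columns are labeled by their bars:
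\[
\bordermatrix{ & <_\bullet I & I\cr J & F_{11} & F_{12}\cr >^\bullet J & F_{21} & F_{22}}.
\]

\begin{lemma}\label{lem:corner}
Let $I\cap J\neq\emptyset$.
The two bars of each nonzero entry of the corner contain $I\cap J$.
In particular there are finitely many such entries, and
\begin{equation}\label{eq:corner}
R_{IJ}=\{(v,\,F_{11}u+F_{12}v)\mid F_{21}u+F_{22}v=0\}
\end{equation}
does not depend on $t$.
Moreover, $\rank R_{IJ}=0$ unless $J\preceq I$.
\end{lemma}
\begin{proof}
A nonzero entry in a column $\iv{a'}{b'}$ and a row $\iv{c'}{d'}$ of the corner has $c'\le a'\le a$ and $d\le d'\le b'$.
So both bars contain $I\cap J$.
Passing from $F$ to the matrix of $f_t$ therefore deletes only zero rows and columns of the corner, which gives \eqref{eq:corner}.
If $c>a$, then $F_{11}$ and $F_{12}$ vanish, so $\im R_{IJ}=0$.
If $d>b$, then $F_{12}$ and $F_{22}$ vanish, so $\ker R_{IJ}=E_I(V)$.
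\end{proof}

Put $K_I=\bigcap_{t\in I}[\ker f_t]_I$ and $C_J=\bigcup_{t\in J}[fV_t]^J$.
Both families of subspaces increase with $t$, by \eqref{eq:monotone}.
Since the multiplicity spaces are finite-dimensional, each of $K_I$ and $C_J$ is attained at some $t$.

\begin{lemma}\label{lem:flags}
For $t\in I$ and for $t\in J$, respectively,
\begin{equation}\label{eq:sums}
\sum_{J\ni t}\rank R_{IJ}=m_I^V-\dim[\ker f_t]_I,
\qquad
\sum_{I\ni t}\rank R_{IJ}=\dim[fV_t]^J .
\end{equation}
The following families are flags:
\begin{itemize}
\item on $E_I(V)$, the pair $(0,K_I)$, followed by the pairs $(\ker R_{IJ},\dom R_{IJ})$ for $J\preceq I$ in the order $\le^\bullet$;
\item on $E_J(U)$, the pairs $(\ind R_{IJ},\im R_{IJ})$ for $I\succeq J$ in the order $\le_\bullet$, followed by $(C_J,E_J(U))$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:telescope} to the flag $(\hU^\pm_{Jt})_{J\ni t}$ with $\theta(S)=[f_t^{-1}S]_I$, and to the flag $(\tV^\pm_{It})_{I\ni t}$ with $\theta(S)=[fS]^J$.
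By \eqref{eq:four}, this gives \eqref{eq:sums}.

Any two intervals $J,J'\preceq I$ have a common point in $I$.
Evaluating \eqref{eq:four} there gives $K_I\subseteq\ker R_{IJ}$, and $\dom R_{IJ}\subseteq\ker R_{IJ'}$ if $J<^\bullet J'$.
So the dimensions of the quotients in the first family add up to at most $m_I^V$.
Equality follows from Lemma~\ref{lem:corner} and from \eqref{eq:sums} at a point where $K_I$ is attained.
For the second family, use a common point in $J$ of two intervals $I,I'\succeq J$, and a point where $C_J$ is attained.
\end{proof}

We call these the \emph{flags of $f$}, and give the index $\emptyset$ to the pairs $(0,K_I)$ and $(C_J,E_J(U))$.
By Lemma~\ref{lem:telescope}, $K_I=\bigcap_{J\preceq I}\ker R_{IJ}$ and $C_J=\sum_{I\succeq J}\im R_{IJ}$.

\subsection{Adapted bases}

\begin{definition}\label{def:adapted}
Consider bases of all the spaces $E_I(V)$ and $E_J(U)$, together with a partial bijection between the basis vectors for $V$ and those for $U$.
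Paired vectors are called \emph{partners}, and a vector of $E_I(V)$ may have its partner in $E_J(U)$ only if $J\preceq I$.
These data are \emph{adapted} to $f$ if, for all $J\preceq I$, the relation $R_{IJ}$ is spanned by the following pairs, where $v\in E_I(V)$ and $w\in E_J(U)$ are basis vectors:
\begin{itemize}
\item $(v,w)$, when $v$ and $w$ are partners;
\item $(v,0)$, when $v$ has no partner, or its partner has bar $<^\bullet J$;
\item $(0,w)$, when $w$ has a partner with bar $<_\bullet I$.
\end{itemize}
\emph{Adapted bases} of a zigzag consist of one basis of each $E_I(V^l)$ and one partial bijection for each arrow, adapted to all the maps at once.
\end{definition}

In adapted bases, $K_I$ is spanned by the vectors of $E_I(V)$ without a partner, and $C_J$ by the vectors of $E_J(U)$ with a partner.
We will also use the following consequence of the definition.
\begin{equation}\label{eq:coordinates}
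\begin{minipage}{0.85\textwidth}
If $v\in E_I(V)$ and $w\in E_J(U)$ are partners and $(\xi,\eta)\in R_{IJ}$, then the $v$-coordinate of $\xi$ equals the $w$-coordinate of $\eta$.
\end{minipage}
\end{equation}

\begin{proposition}\label{pro:adapted}
Every zigzag has adapted bases.
\end{proposition}
\begin{proof}
Let $f^l$ be the map between positions $l-1$ and $l$.
Its relations identify the quotients of its flags at one end with those at the other end, except for the quotients of index $\emptyset$.

We first construct complete flags $\Phi^l$ on the multiplicity spaces of $V^l$, for increasing $l$.
Choose $\Phi^0$ arbitrarily.
The flags $\Phi^{l-1}$ induce complete flags on the quotients of the flags of $f^l$ at position $l-1$.
Transport them to position $l$, and choose any complete flags on the quotients of index $\emptyset$ there.
This refines the flags of $f^l$ at position $l$ to complete flags $\Phi^l$.

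We now choose ordered bases spanning $\Phi^l$, for decreasing $l$.
The choice at position $m$ is arbitrary.
Bases spanning $\Phi^l$ are lifts of ordered bases of the quotients of the flags of $f^l$.
Transport the latter to position $l-1$, where they span the flags induced by $\Phi^{l-1}$.
Add ordered bases spanning the induced flags on the quotients of index $\emptyset$ at that position.
By Lemma~\ref{lem:twoflags}, all these lift to bases spanning $\Phi^{l-1}$.

Declare two vectors to be partners when their classes correspond under the transport.
Each $R_{IJ}$ is spanned by its pairs of partners together with $\ker R_{IJ}\oplus0$ and $0\oplus\ind R_{IJ}$.
By Lemma~\ref{lem:telescope}, this is the description in Definition~\ref{def:adapted}.
\end{proof}

Following partners divides adapted bases into maximal \emph{chains} $(v_p,\dots,v_q)$, with $v_l\in E_{I_l}(V^l)$.
The bars $I_l$ form an admissible thread, the \emph{type} of the chain.

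\begin{definition}\label{def:matching}
The \emph{induced matching} of $X$ is given by
\[
\cP_X(\tau)=\#\{\text{chains of type }\tau\}.
\]
\end{definition}

This is a matching because every basis vector lies in exactly one chain.
Theorem~\ref{the:natural} will show that it does not depend on the adapted bases.

\subsection{The algorithm}

Suppose that each $V^l$ has at most $N$ bars, and that the maps are given by their matrices.
We use the following result \cite{Mal}, \cite[Section~6]{DPS}.
A matrix with at most $N$ rows and columns can be factored, with $O(N^\omega)$ field operations, as a product of an invertible lower triangular matrix, a partial permutation matrix and an invertible upper triangular matrix.
By reversing the order of the rows, we may take both triangular factors to be upper triangular.

\begin{algorithm}[hbt]
\caption{Induced matching of a zigzag}\label{alg:matching}
\begin{algorithmic}[1]
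\STATE Order the generators of $V^0$ arbitrarily.
\FOR{$l=1,\dots,m$}
\STATE Let $F$ be the matrix of the map $V\to U$ between positions $l-1$ and $l$. Sort its columns by $\le_\bullet$ and its rows by $\le^\bullet$, breaking ties in $V^{l-1}$ by the current order.
\STATE Factor $F=\Gamma_U\Pi\,\Gamma_V^{-1}$, with $\Gamma_U,\Gamma_V$ upper triangular and $\Pi$ a partial permutation matrix.
\STATE Link the row and column of each nonzero entry of $\Pi$ whose two bars intersect.
\STATE Change the basis of $V^l$ by the diagonal blocks, one per interval, of its factor $\Gamma$. If $l<m$, update the matrix of the next map.
\STATE Order the generators of $V^l$ with a given bar in the same way as the rows or columns linked to them. Put the unlinked ones first if $V^l$ is the domain, and last otherwise.
\ENDFOR
\STATE \textbf{Returns:} the threads obtained by following the links.
\end{algorithmic}
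\end{algorithm}

\begin{theorem}\label{the:algorithm}
Algorithm~\ref{alg:matching} computes $\cP_X$ with $O(mN^\omega)$ field operations and $O(mN\log N)$ comparisons of endpoints.
\end{theorem}
\begin{proof}
Each iteration consists of sorting, one factorization, and a bounded number of matrix products and inversions.
This gives the cost.

Consider one iteration.
As $F$ is finite, \eqref{eq:corner} defines a relation for all pairs $I,J$.
It consists of the pairs $(\xi_I,(F\xi)_J)$, where $\xi$ is supported on bars $\le_\bullet I$, the vector $F\xi$ is supported on bars $\le^\bullet J$, and subscripts denote blocks of coordinates.
Invertible upper triangular matrices preserve these support conditions, and act on $\xi_I$ and $(F\xi)_J$ through their diagonal blocks.
Hence, in the bases given by the diagonal blocks of $\Gamma_V$ and $\Gamma_U$, the relations of $F$ are those of $\Pi$.
These have the form in Definition~\ref{def:adapted}, with the pairing given by all the nonzero entries of $\Pi$.

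By the last part of the proof of Lemma~\ref{lem:corner}, a nonzero entry of $\Pi$ with bars $(I,J)$ has $c\le a$ and $d\le b$.
So either $J\preceq I$, or $d\le a$ and the entry is not linked.
In the second case, $J<^\bullet J'$ for all $J'\preceq I$, and $I>_\bullet I'$ for all $I'\succeq J$.
Thus dissolving this pair changes none of the lists in Definition~\ref{def:adapted}.
The new bases and the links are therefore adapted to the map.

Assume that the ordered generators of $V^{l-1}$ span the flags $\Phi^{l-1}$ in the proof of Proposition~\ref{pro:adapted}.
The new bases at position $l-1$ span the same flags, since the diagonal blocks are upper triangular.
So the induced flag on each quotient is spanned by the classes of the new vectors of that index, in their order.
Line~7 then produces generators spanning a valid choice of $\Phi^l$.
By Lemma~\ref{lem:twoflags}, the links join the same places as the partners in that proof.
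Hence the algorithm returns the types of the chains constructed there.
\end{proof}

\begin{example}
Let $T=\{1,2,3\}$ and consider the cospan
\[
k_{[1,3]}\oplus k_{[2,2]}
\xrightarrow{\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)}
k_{[1,2]}^2
\xleftarrow{\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)}
k_{[2,3]} .
\]
An endomorphism preserves three distinct lines in the middle, so it is a scalar and the cospan is indecomposable.
The first iteration links $[1,3]$ to the first copy of $[1,2]$, and $[2,2]$ to the second.
The next one factors
$\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$
and links $[2,3]$ to the second copy.
The threads are $([1,3],[1,2],\emptyset)$ and $([2,2],[1,2],[2,3])$. \exend
\end{example}

\section{Properties of the induced matching}\label{sec:properties}

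We now describe $\cP_X$ without bases.
Let $\tau$ be an admissible thread with support $p\le l\le q$.
For $p<l\le q$, let $R_l\subseteq E_{I_{l-1}}(V^{l-1})\oplus E_{I_l}(V^l)$ be the relation of Definition~\ref{def:relation} or its converse, according to the direction of the arrow.
\smallskip

Let $(G_p^-,G_p^+)$ be the pair of index $\emptyset$ in $E_{I_p}(V^p)$ for the arrow between $p-1$ and $p$.
Let $(H_q^-,H_q^+)$ be the pair of index $\emptyset$ in $E_{I_q}(V^q)$ for the arrow between $q$ and $q+1$.
If the arrow in question does not exist, take the zero subspace and the whole space.
Define recursively $G_l^\pm=R_l(G_{l-1}^\pm)$ and $H_{l-1}^\pm=R_l^{-1}(H_l^\pm)$, and put
\[
Z_{\tau,l}(X)\coloneqq\frac{G_l^+\cap H_l^+}{G_l^-\cap H_l^+\,+\,G_l^+\cap H_l^-}.
\]
The numerator and denominator are subfunctors of $X\mapsto E_{I_l}(V^l)$.

\begin{theorem}\label{the:natural}
The functors $Z_{\tau,l}$ for $p\le l\le q$ are isomorphic, and $\cP_X(\tau)=\dim Z_{\tau,l}(X)$.
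In particular, $\cP$ is a well-defined natural rule.
\end{theorem}
\begin{proof}
Fix adapted bases.
The space $R_l(0)$ is spanned by basis vectors that have no partner in $E_{I_{l-1}}(V^{l-1})$.
If $S$ is spanned by basis vectors, then $R_l(S)$ is spanned by $R_l(0)$ and by those partners of these vectors that lie in $E_{I_l}(V^l)$.
By induction, $G_l^-\subseteq G_l^+$ are spanned by basis vectors, and a basis vector lies in $G_l^+\setminus G_l^-$ exactly when the type of its chain agrees with $\tau$ at all positions $\le l$.
The same holds for $H_l^\pm$ and the positions $\ge l$.
So $Z_{\tau,l}(X)$ has a basis given by the chains of type $\tau$.

By \eqref{eq:coordinates}, the restriction of $R_l$ to the numerators induces the isomorphism $Z_{\tau,l-1}(X)\to Z_{\tau,l}(X)$ that sends each basis vector to its partner.
It is natural because morphisms preserve $R_l$.
For a thread that is not admissible, take $Z_\tau=0$.
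\end{proof}

\begin{corollary}\label{cor:properties}
The rule $\cP$ is additive, commutes with restriction to any range of positions, and is local and nondegenerate.
For one map and $I\cap J\ne\emptyset$, we have $\cP_f(I,J)=\rank R_{IJ}(f)$.
If $T$ is finite, this is the matching of \cite{GST}.
\end{corollary}
\begin{proof}
Additivity follows from naturality.
Adapted bases restrict to adapted bases, which gives the statements on restriction and locality.
The rank formula follows from Definition~\ref{def:adapted} and Lemma~\ref{lem:corner}, and then nondegeneracy follows from \eqref{eq:sums}.
Finally, \eqref{eq:four} gives
\[
\frac{\im R_{IJ}}{\ind R_{IJ}}\cong
\frac{f\tV^+_{It}\cap\hU^+_{Jt}}{f\tV^-_{It}\cap\hU^+_{Jt}+f\tV^+_{It}\cap\hU^-_{Jt}} .
\]
By \cite[Theorem~4.7]{GST}, the dimension of the right-hand side is the value at $(I,J)$ of the matching defined there.
\end{proof}

\subsection{Duality}

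Taking duals pointwise turns $X$ into a zigzag $X^*$ over $T^{\mathrm{op}}$, with all arrows reversed.
The bars are the same subsets of $T$, the matrices are transposed, and $E_I(V^*)=E_I(V)^*$.

\begin{proposition}\label{pro:duality}
The duals of adapted bases of $X$, with the same pairings, are adapted bases of $X^*$.
In particular, $\cP_{X^*}=\cP_X$.
\end{proposition}
\begin{proof}
The orders $\le_\bullet$ and $\le^\bullet$ for $T^{\mathrm{op}}$ are the reverses of $\le^\bullet$ and $\le_\bullet$ for $T$, respectively.
So the corner of $f^*$ at $(J,I)$ is the transpose of the corner of $f$ at $(I,J)$.
Thus $(\eta,\xi)\in R_{JI}(f^*)$ if and only if there is a row vector $\zeta$ with
\[
\eta F_{11}+\zeta F_{21}=0\qquad\text{and}\qquad\eta F_{12}+\zeta F_{22}=\xi .
\]
Equivalently, the functional $(u,v)\mapsto\eta(F_{11}u+F_{12}v)-\xi(v)$ vanishes on the kernel of $(F_{21}\ F_{22})$.
By \eqref{eq:corner}, this says that $\eta(w)=\xi(v)$ for all $(v,w)\in R_{IJ}(f)$.

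In the dual bases, the solutions are spanned by three kinds of pairs: $(w^*,v^*)$ for partners $v,w$; $(w^*,0)$ when $w$ has no partner or one with bar $>_\bullet I$; and $(0,v^*)$ when $v$ has a partner with bar $>^\bullet J$.
This is Definition~\ref{def:adapted} for $f^*$.
\end{proof}

\subsection{The induced projection}

Extending the projection of \cite{GST}, and keeping the unmatched bars, we define
\[
P(X)\coloneqq\bigoplus_\tau k_\tau^{\,\cP_X(\tau)} .
\]

\begin{corollary}\label{cor:projection}
Up to isomorphism, the operator $P$ is additive, preserves the module at each position, and fixes every direct sum of zigzags $k_\tau$.
\end{corollary}
\begin{proof}
The first two claims hold because $\cP_X$ is an additive matching.
In a direct sum of zigzags $k_\tau$, all matrices are partial permutation matrices, so the given bases are adapted by \eqref{eq:corner}.
\end{proof}

If all arrows point to the right, the admissible threads are the connected convex subsets of $T\times\{0,\dots,m\}$.
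Then $P$ is an additive projection of two-parameter modules onto interval decomposable ones.

\subsection{Other shapes}

Consider a diagram of persistence modules indexed by a finite quiver.
Each walk without backtracking in the underlying graph gives a zigzag.
A \emph{coherent matching} consists of a partial bijection between bars, counted with multiplicity, for each arrow, such that following these bijections along any such walk gives the induced matching of its zigzag.

\begin{proposition}\label{pro:shapes}
If the underlying graph is a path or a cycle, including a loop or a double edge, then every diagram has a coherent matching.
If some vertex is adjacent to three other vertices, then some diagram has none.
\end{proposition}
\begin{proof}
For a path, use adapted bases.

For a cycle, unroll the diagram to a periodic zigzag with positions in $\mathbb Z$.
The induced matchings of its finite ranges are compatible with restriction.
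Extending the threads one step at a time gives a multiset of possibly infinite threads that restricts to all of them.
Only finitely many threads have a given bar at a given position.
So the multiplicity of a thread equals that of its truncation to any sufficiently large range, and it is invariant under translation by the period.
Number the copies of each thread, and let the translation preserve these numbers.
The quotient by the translation is a coherent matching.

For the last claim, put $k_T^2$ at the given vertex and $k_T$ at three neighbors, and choose distinct lines $\ell_1,\ell_2,\ell_3\subset k^2$.
On an arrow to or from the $n$-th neighbor, put the quotient by $\ell_n$ or the inclusion of $\ell_n$, according to its direction.
Let all other modules and maps be zero.
Given a coherent matching, let $\beta_n$ be the central bar that is matched by this arrow if it is an inclusion, and left unmatched if it is a quotient.
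For $n\neq n'$, the decomposition $k^2=\ell_n\oplus\ell_{n'}$ splits the zigzag formed by the two arrows, and Corollary~\ref{cor:projection} gives $\beta_n\ne\beta_{n'}$.
This is impossible, since there are only two central bars.
\end{proof}

\section{Images, kernels and cokernels}\label{sec:image}

By locality, it suffices to consider one map $f\colon V\to U$.
The image, kernel and cokernel of $P(f)$ are read from the matching.
Their bars are the nonempty sets $I\cap J$, $I\setminus J$ and $J\setminus I$, respectively, where $(I,J)$ runs over the threads of $\cP_f$, including those with an empty entry.

\begin{theorem}\label{the:image}
For every persistence map $f$, we have $\im P(f)\cong fV$, and
\[
\rk_{\ker P(f)}(s,t)\le\rk_{\ker f}(s,t),
\qquad
\rk_{\coker P(f)}(s,t)\le\rk_{\coker f}(s,t)
\]
for all $s\le t$, with equality when $s=t$.
\end{theorem}
\begin{proof}
The kernel of $U_s\to U_t$ is spanned by the generators whose bars contain $s$ but not $t$.
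In the order $\le^\bullet$, these precede the generators whose bars contain both.
By Lemma~\ref{lem:telescope} and \eqref{eq:sums},
\[
\rk_{fV}(s,t)=\sum_{J\ni s,t}\dim[fV_s]^J=\sum_{J\ni s,t}\ \sum_{I\ni s}\cP_f(I,J).
\]
In every nonzero term we have $J\preceq I$, so also $t\in I$.
Hence $fV$ and $\im P(f)$ have the same rank function and are isomorphic.

Let $(I,J)$ be a thread of $\cP_f$ with $s,t\in I$.
Then $s,t\in I\setminus J$ if and only if $s\notin J$.
Using \eqref{eq:sums}, \eqref{eq:monotone} and Lemma~\ref{lem:telescope}, in this order,
\[
\rk_{\ker P(f)}(s,t)=\sum_{I\ni s,t}\dim[\ker f_s]_I
\le\sum_{I\ni t}\dim[\rho_{st}\ker f_s]_I=\rk_{\ker f}(s,t),
\]
with equality if $s=t$.
The statement on cokernels follows by applying this to $f^*$ and using Proposition~\ref{pro:duality}.
\end{proof}

For the rest of this section, let $T=\bR$.
A module $W$ is \emph{$\delta$-trivial} if $\rk_W(s,s+\delta)=0$ for all $s$.
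As in \cite{ST}, let $\|W\|_p\in[0,\infty]$ be the $\ell^p$-norm of the family of lengths of its bars.

\begin{corollary}\label{cor:stability}
If $\ker f$ is $\delta$-trivial, then so is $\ker P(f)$.
Moreover, $\|\ker P(f)\|_p\le\|\ker f\|_p$ for all $1\le p\le\infty$.
The same holds for cokernels.
\end{corollary}
\begin{proof}
The first claim and the case $p=\infty$ are immediate from Theorem~\ref{the:image}.
Each bar of positive length contains a rational number, so there are only countably many.
For $\delta>0$, we have
\[
h_W(\delta)\coloneqq\int_\bR\rk_W(s,s+\delta)\,ds=\sum_L m_L^W\max(|L|-\delta,0).
\]
Hence $\|W\|_1=\sup_{\delta>0}h_W(\delta)$, and $\|W\|_p^p=p(p-1)\int_0^\infty\delta^{p-2}h_W(\delta)\,d\delta$ for $1<p<\infty$.
Both expressions are monotone in $\rk_W$.
\end{proof}

The statement on $\delta$-triviality is the induced matching theorem in the form given in \cite{BL20}, with $\cP_f$ in place of $\chi_f$.

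\subsection{Maps of q-tame modules}

In this subsection only, we allow infinite-dimensional spaces.
A module over $\bR$ is \emph{q-tame} if $\rho_{st}$ has finite rank for all $s<t$ \cite{CSGO}.
For $\varepsilon>0$, the submodule $(S_\varepsilon V)_t=\im\rho_{(t-\varepsilon)t}$ is then pointwise finite-dimensional.
We have $S_\varepsilon S_{\varepsilon'}=S_{\varepsilon+\varepsilon'}$ and $S_\varepsilon k_I=k_{I_\varepsilon}$, where $I_\varepsilon=I\cap(I+\varepsilon)$.
The assignment $I\mapsto I_\varepsilon$ commutes with intersections, and is a bijection from the intervals with $I_\varepsilon\neq\emptyset$ to all intervals.
So, for $I$ of positive length, the multiplicity of $I_\varepsilon$ in $S_\varepsilon V$ is the same for all small $\varepsilon$.
We take it as the multiplicity $m_I^V$ in the diagram of $V$.

\begin{corollary}
Let $f\colon V\to U$ be a map of q-tame modules.
If $I\cap J$ has positive length, then $\cP_f(I,J)\coloneqq\cP_{S_\varepsilon f}(I_\varepsilon,J_\varepsilon)$ is the same for all small $\varepsilon$.
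These numbers form an additive partial matching, and $m_L^{fV}=\sum_{I\cap J=L}\cP_f(I,J)$ for each $L$ of positive length.
\end{corollary}
\begin{proof}
Let $g$ be a map of pointwise finite-dimensional modules, and suppose that $(I\cap J)_\varepsilon\ne\emptyset$.
Applying $S_\varepsilon$ preserves both orders on the surviving bars, and by Lemma~\ref{lem:corner} it keeps every nonzero entry of the corner.
So $\cP_{S_\varepsilon g}(I_\varepsilon,J_\varepsilon)=\cP_g(I,J)$.
Taking $g=S_{\varepsilon'}f$ proves the first claim.

The bounds $\sum_J\cP_f(I,J)\le m_I^V$ and $\sum_I\cP_f(I,J)\le m_J^U$ hold because each finite partial sum can be evaluated at one $\varepsilon$.
Additivity follows from that of $S_\varepsilon$.
The last formula is Theorem~\ref{the:image} for $S_\varepsilon f$, whose image is $S_\varepsilon(fV)$.
\end{proof}

\section{Uniqueness of the induced matching}\label{sec:uniqueness}

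We return to an arbitrary $T$ and fix a shape.

\begin{theorem}\label{the:unique}
Every natural, local and nondegenerate rule $\cQ$ is equal to $\cP$.
\end{theorem}

Before the proof, we apply this to the first question in \cite[Appendix~A]{GST}.

\begin{corollary}\label{cor:chi}
Let $T=\{1,\dots,n\}$ with $n\ge4$.
No natural rule for persistence maps agrees with $\chi$ on all indecomposable maps.
\end{corollary}
\begin{proof}
The intersections of the pairs matched by $\chi_f$ are the bars of $fV$ \cite{BL15}.
So exactly $\rank f_t$ of these pairs contain $t$ in both bars, and $\chi$ is nondegenerate.
A rule as in the statement is additive, hence also nondegenerate, and so it equals $\cP$.
But \cite[Example~A.3]{GST} gives an indecomposable map $k_{[2,3]}\oplus k_{[2,4]}\to k_{[2,2]}\oplus k_{[1,3]}$ for which $\chi$ matches $[2,3]$ with $[2,2]$, while $\cP$ matches it with $[1,3]$.
\end{proof}

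The additive extension of $\chi$ from indecomposable maps thus shows that naturality cannot be weakened to additivity in Theorem~\ref{the:unique}.
The rule that matches nothing shows that nondegeneracy cannot be omitted.
\smallskip

To prove the theorem, we attach to each chain of $X$ a small zigzag $M$ with a morphism $M\to X$.
The axioms determine $\cQ_M$, and naturality carries this information to $X$.

\subsection{The model of a chain}\label{sec:model}

If $L\preceq L'$, we also regard a map out of $k_L$ as a map out of $k_{L'}$, by composing with the canonical map.

\begin{lemma}\label{lem:terms}
Let $f\colon V\to U$ and $x\colon k_I\to V$, with $I=\iv ab$.
Suppose that either $J\preceq I$ and $y\colon k_J\to U$ satisfies $([x],[y])\in R_{IJ}$, or else $J=\emptyset$, $y=0$ and $[x]\in K_I$.
Then $fx-y$ is a finite sum of maps $z\colon k_L\to U$ with $L\preceq I$, each of one of the following kinds.
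\begin{enumerate}[label=\textup{(\Alph*)}]
\item There are an interval $L'<_\bullet I$ with $L=L'\cap b$, and a map $z'\colon k_{L'}\to V$ with $fz'=z$.
\item We have $J\ne\emptyset$ and $L<^\bullet J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J\neq\emptyset$ and $t\in I\cap J$, let $\Omega_t$ be the set of vectors of $\tV^+_{It}$ with class $[x]$ whose image lies in $\hU^+_{Jt}$ and has class $[y]$.
If $J=\emptyset$ and $t\in I$, require instead that the image be zero.
The $\Omega_t$ are nonempty finite-dimensional affine spaces, preserved by the structure maps.
Their inverse limit is nonempty, because inverse limits over a totally ordered set are exact on finite-dimensional spaces, being dual to direct limits.

A point of this limit defines a map $u\colon k_{\iv a\infty}\to V$.
The column of $x-u$ involves only bars $<_\bullet I$.
The column of $fu-y$ involves only bars $<^\bullet J$, and is zero if $J=\emptyset$.
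All these bars have birth at most $a$ and death greater than $a$.
In what follows we omit terms that are zero.

Write $x-u=z_1'+z_2'+z_3'$, collecting the generators with death $<b$, $=b$ and $>b$, respectively.
Fix $t\in I$.
Finitely many bars of $z_1'$ contain $t$, and the others lie entirely below $t$.
So $z_1'$ factors through $k_{\iv a{b'}}$ for some $b'<b$.
The bars of $z_2'$ and $z_3'$ contain $I$, so there are finitely many.
They are born before $a$, since they are $<_\bullet I$.
Hence, for some $a'<a$, these two maps factor through $k_{\iv{a'}b}$ and $k_{\iv{a'}\infty}$, respectively.

If $J=\iv cd$, split $fu-y=z_4+z_5$ according to whether the death is $<d$ or $=d$.
In the same way, $z_4$ factors through $k_{\iv a{d'}}$ with $d'<d$, and $z_5$ through $k_{\iv{c'}d}$ with $c'<c$.
These terms are of kind (B).
Altogether,
\[
fx-y=fz_1'+fz_2'+fz_3'+z_4+z_5
\]
as maps out of $k_{\iv a\infty}$.
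All terms other than $fz_3'$ vanish at the indices outside $b$, so $fz_3'$ does too.
It therefore factors through $k_{\iv{a'}b}$.
Thus the first three terms are of kind (A), and the identity holds on $k_I$.
\end{proof}

Fix adapted bases of $X$ and a chain $(v_l)$ of type $\tau=(I_l)$.
Choose maps $x_l\colon k_{I_l}\to V^l$ with $[x_l]=v_l$, and put $x_l=0$ outside the support.
For each arrow $e\colon i\to j$ whose tail lies in the support of $\tau$, apply Lemma~\ref{lem:terms} to $x_i$ and $x_j$.
\smallskip

Each resulting term $z\colon k_L\to V^j$ defines an admissible thread $\sigma=(\sigma_l)$, which we call a \emph{satellite} attached to $e$.
Put $\sigma_j=L$.
Put $\sigma_i=L'$ for kind (A), and $\sigma_i=\emptyset$ for kind (B).
Repeat these two entries along the directed paths that leave $j$ and $i$, respectively, without using $e$.
All other entries are empty.
The maps $z$ and $z'$, and their composites with the maps of $X$, define a morphism $k_\sigma\to X$.
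Satellites coming from different terms are counted separately.
\smallskip

The \emph{model} $M$ of the chain is obtained from $k_\tau\oplus\bigoplus_\sigma k_\sigma$ by modifying the maps.
For each satellite $\sigma$ attached to $e\colon i\to j$, we add the canonical map $k_{I_i}\to k_{\sigma_j}$ as a component of the map on $e$.
There is an exact sequence
\begin{equation}\label{eq:model}
0\longrightarrow\bigoplus_\sigma k_\sigma\longrightarrow M\longrightarrow k_\tau\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:terms}, the maps $x_l$ and the morphisms $k_\sigma\to X$ together define a morphism $M\to X$.

\subsection{The proof of Theorem~\ref{the:unique}}

Let $\cQ$ be natural, local and nondegenerate.
A canonical map $k_I\to k_J$ is bijective on $I\cap J$, so $\cQ_{k_\sigma}$ consists of the single thread $\sigma$ for every admissible $\sigma$.
By locality, $\cQ$ gives a rule for maps on each arrow.
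This rule is additive and invariant under isomorphism, as one sees by extending maps by zero to zigzags.

\begin{lemma}\label{lem:forced}
The matching $\cQ_M$ consists of $\tau$ and the satellites.
In particular, $\cQ_M(\tau)=1$.
\end{lemma}
\begin{proof}
\emph{Step 1: isolating a satellite.}
Let $\sigma$ be attached to $e\colon i\to j$, and write $I=I_i$ and $J=I_j$.
Removing $e$ divides the positions into the side of $i$ and the side of $j$.
Divide $M$ by all the other satellites, so that only one added component remains.
Then divide by the following summands:
\begin{itemize}
\item if $\sigma$ extends past $i$, all $k_{I_l}$ with $l\ne i$ on the side of $i$;
\item for kind (A), all $k_{I_l}$ on the side of $j$;
\item for kind (B), if $\sigma$ extends past $j$, all $k_{I_l}$ with $l\ne j$ on the side of $j$.
\end{itemize}
Each family is a subobject, because the only arrow joining its positions to the remaining ones points toward it.
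Call the quotient $M_\sigma$.
At each position $l$ in the support of $\sigma$, the bar $\sigma_l$ has multiplicity one in $M_\sigma$.

We claim that $\cQ_{M_\sigma}(\sigma)=1$.
As these multiplicities are one, it suffices to check on each arrow that the bars of $\sigma$ are matched as in $\sigma$.
On an arrow other than $e$, the map of $k_\sigma$ is a direct summand, and additivity applies.
On $e$ there are two cases, in which all components are canonical maps.
\begin{enumerate}[label=(\Alph*)]
\item The map is $k_I\oplus k_{L'}\to k_L$.
If $L'$ is born before $I$, the map is injective at a point of $L'$ below $I$, so $L'$ is matched.
Otherwise $L'=L$, and the map is isomorphic to $(k_I\to0)\oplus\Id_{k_L}$.
In both cases $L'$ is matched with $L$.
\item The map is $k_I\to k_J\oplus k_L$.
If $L$ dies before $J$, the map is surjective at a point of $(I\cap J)\setminus L$, so $J$ is matched with $I$.
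Otherwise $L\preceq J$, and the map is isomorphic to $(k_I\to k_J)\oplus(0\to k_L)$.
In both cases $L$ is unmatched.
\end{enumerate}

\emph{Step 2: the satellites occur in $\cQ_M$.}
Fix a thread $\gamma$ and a position $l$ in its support, and write $Z_\gamma\cong A/B$ at that position.
Let $\sigma$ be a satellite equal to $\gamma$ as a thread, and consider $k_\sigma\to M\to M_\sigma$.
For $k_\sigma$ and for $M_\sigma$, both the multiplicity space of $\gamma_l$ and $Z_\gamma$ are one-dimensional.
So $A(k_\sigma)$ is the whole space and $B(M_\sigma)=0$.

By functoriality, the class of the generator $k_{\sigma_l}$ of $M^l$ lies in $A(M)$, and its coordinate function vanishes on $B(M)$.
The classes coming from all such satellites are therefore independent in $A(M)/B(M)$.
Hence $\cQ_M$ contains all the satellites, with their multiplicities.
\smallskip

\emph{Step 3: the remaining threads.}
After removing the satellites from $\cQ_M$, exactly one bar is left at each position $l$ of the support of $\tau$, namely $I_l$, and none elsewhere.
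Let $e\colon i\to j$ be an arrow inside this support, and let $t\in I_i\cap I_j$.
On $e$, the map of a satellite is an identity, or has zero domain, or is $k_{L'}\to k_{L'\cap b}$ with $b$ the death of $I_i$.
All of these are injective at $t$, and so is the map of $k_\tau$.
By \eqref{eq:model}, the map of $M$ on $e$ is injective at $t$.

Nondegeneracy now forces the remaining copy of $I_i$ to be matched across $e$, necessarily with the remaining copy of $I_j$.
So the remaining bars form the single thread $\tau$.
Finally, no satellite equals $\tau$, since they differ at the tail of the arrow to which the satellite is attached.
\end{proof}

Write $Z_\tau\cong A_l/B_l$ as in Definition~\ref{def:axioms}.
A position in the support of $\tau$ is a \emph{source} if it receives no arrow from the support, and a \emph{sink} if it sends no arrow into the support.
Both exist.

\begin{lemma}\label{lem:transfer}
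Let $(v_l)$ be a chain of type $\tau$ in adapted bases of $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $i$ is a source, then $v_i\in A_i(X)$.
\item For every $j$ in the support, $A_j(X)$ contains a vector $v_j+w$ such that $w$ has zero coordinate on every chain of type $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every position of a satellite is reached by a directed path, possibly of length zero, from the tail of the arrow to which it is attached.
This tail is in the support of $\tau$, and a directed path cannot leave the support and return.
So the only satellites present at a source $i$ are attached to arrows with tail $i$, and they have $\sigma_i\ne I_i$.
Thus $E_{I_i}(M^i)$ is one-dimensional.
By Lemma~\ref{lem:forced}, $A_i(M)$ is this whole space and $B_i(M)=0$.
Applying $M\to X$ proves (i).

Computing at position $i$, we also see that $Z_\tau(M)\to Z_\tau(k_\tau)$ is an isomorphism.
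Reading this at position $j$ shows that $A_j(M)$ maps onto $E_{I_j}(k_{I_j})$.
Hence $A_j(X)$ contains $v_j+w$, where $w$ is a linear combination of the classes of the maps $k_{\sigma_j}\to V^j$, for satellites $\sigma$ with $\sigma_j=I_j$.
It remains to show that each of these classes has zero coordinate on every chain of type $\tau$.

Let $\sigma$ be such a satellite, attached to $e$.
It differs from $\tau$ at the tail of $e$.
The directed path from that tail to $j$ lies in the support of $\tau$.
Let $l\to l'$ be the last arrow on this path with $\sigma_l\ne I_l$, so that $\sigma$ and $\tau$ agree from $l'$ to $j$.
We claim that $\sigma_l$ is an interval with $\sigma_l<_\bullet I_l$.
If this arrow is not $e$, then $\sigma_l=\sigma_{l'}=I_{l'}\preceq I_l$, which gives the claim.
If it is $e$, then $\sigma_{l'}=I_{l'}$ rules out kind (B), and the claim is part of the definition of kind (A).

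For $n$ between $l'$ and $j$, let $w_n$ be the class of $k_{\sigma_n}\to V^n$.
The interval $\sigma_l$ is born no later than $I_l$ and dies no earlier than $I_{l'}$, so it contains any $t\in I_l\cap I_{l'}$.
At such a point, the map $k_{\sigma_l}\to V^l$ involves only generators with bar $<_\bullet I_l$.
Therefore $(0,w_{l'})\in R_{I_lI_{l'}}$.
For each later arrow $n\to n'$ of the path, we have $(w_n,w_{n'})\in R_{I_nI_{n'}}$.
Applying \eqref{eq:coordinates} along the path shows that $w_j$ has zero coordinate on every chain of type $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:unique}]
Fix adapted bases of $X$ and a thread $\tau$ with $r=\cP_X(\tau)>0$.
Let $j$ be a sink, and let $v^1,\dots,v^r\in E_{I_j}(V^j)$ be the vectors of the chains of type $\tau$.
By Lemma~\ref{lem:transfer}(ii), their coordinate functions define a surjection $A_j(X)\to k^r$.

Consider the rule $Y\mapsto\cQ_{Y^*}$ over $T^{\mathrm{op}}$, for the reversed shape.
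It is local and nondegenerate.
It is natural, with functors $Y\mapsto Z_\tau(Y^*)^*\cong B_l(Y^*)^\perp/A_l(Y^*)^\perp$.
For the reversed shape, $j$ is a source.
By Proposition~\ref{pro:duality}, we may apply Lemma~\ref{lem:transfer}(i) to this rule and the dual bases of $X^*$.
It says that the coordinate functions of $v^1,\dots,v^r$ vanish on $B_j(X)$.

So $Z_\tau(X)\cong A_j(X)/B_j(X)$ surjects onto $k^r$.
We conclude that $\cQ_X(\tau)\ge\cP_X(\tau)$ for every thread.
Summed over the threads with a given bar $I$ at a given position $l$, both sides give the finite number $m_I^{V^l}$.
Hence $\cQ_X=\cP_X$.
\end{proof}

Theorem~\ref{the:main} follows from Theorems~\ref{the:algorithm}, \ref{the:natural}, \ref{the:image} and~\ref{the:unique}, Corollary~\ref{cor:properties} and Proposition~\ref{pro:duality}.

\section{Conclusions and Future work}

Zigzags of persistence maps over a totally ordered set admit exactly one natural, local and nondegenerate matching rule.
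It is additive and self-dual, recovers the image modules, satisfies the induced matching theorem, and costs one fast matrix factorization per map.
\smallskip

Corollary~\ref{cor:stability} bounds how far the matching moves the bars.
It does not say that the matching varies continuously with the map, and no nondegenerate rule does.
For the map $k_{[0,8)}\oplus k_{[\varepsilon,4)}\to k_{[-1,2)}$ with canonical components and small $|\varepsilon|$, the matched bar of the domain must be $[0,8)$ if $\varepsilon>0$, and $[\varepsilon,4)$ if $\varepsilon<0$.
It would be interesting to relate $\cP_f$ to the stable invariant of \cite{DSTG}.
\smallskip

For cyclic diagrams and q-tame modules we have proved existence only, and we leave the corresponding uniqueness statements open.
On a cycle, the relations along a periodic thread can also be composed around the cycle.
The resulting information, which the matching discards, may be useful in the study of self-maps.

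\end{document}
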